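\documentclass{amsart}
\usepackage{amsmath, amssymb, url}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{eg}[defi]{Example}
\newtheorem{rem}[defi]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dm}{\mathrm{D}^{-}}
\newcommand{\stsh}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\EEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lotimes}{\otimes^{\mathrm{L}}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
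\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\RGamma}{R\Gamma}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}

\title[Lifting tilting-type derived equivalences]{A short proof of the lifting theorem for tilting-type derived equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hara showed how to lift good and strict tilting-type equivalences between crepant resolutions to complete and to $\Gm$-equivariant deformations, when the singular locus has codimension at least three.
We give a shorter, self-contained proof, which compares the two tilting bundles directly on the common open subset.
It covers infinitesimal deformations at the same time, and it requires neither goodness nor strictness.
Two examples show that the conventions we add to the original statement are necessary.
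\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\phi : Y \to X$ and $\phi' : Y' \to X$ be projective morphisms to an affine scheme $X = \Spec R$, and let $U \subset X$ be the largest open subset over which both are isomorphisms.
For two crepant resolutions, a conjecture of Bondal and Orlov predicts that $\Db(Y) \simeq \Db(Y')$.
Tilting bundles are one source of such equivalences.

A vector bundle $T$ on $Y$ is \textit{partial tilting} if $\Ext^{>0}_Y(T,T) = 0$.
It is \textit{tilting} if, moreover, $\RHom_Y(T,F) \neq 0$ for every non-zero $F \in \Dm(\Qcoh Y)$.
In that case $\RHom_Y(T,-)$ is an equivalence from $\Db(Y)$ to the bounded derived category of finite $\End_Y(T)$-modules \cite[Lemma 3.3]{TU10}.
By a \textit{triple} $\tau = (T,T',\alpha)$ over $X$ we mean tilting bundles $T$ on $Y$ and $T'$ on $Y'$, together with an $R$-algebra isomorphism $\alpha : \End_Y(T) \to \End_{Y'}(T')$.
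A triple determines an equivalence
\[ \RHom_Y(T,-) \Lotimes_{\End_Y(T)} T' : \Db(Y) \xrightarrow{\sim} \Db(Y'), \]
which Hara \cite{Hara17} calls \textit{tilting-type}.
Following him, we call $\tau$ \textit{good} if $T$ and $T'$ have the structure sheaves as direct summands, and \textit{strict} if $T|_U \simeq T'|_U$.
An isomorphism of triples is a pair of bundle isomorphisms compatible with the maps $\alpha$.

The main result of \cite{Hara17}, its Theorem 1.4, concerns the lifting of good and strict tilting-type equivalences to deformations.
Our purpose is to simplify its proof.

\subsection{Results} \label{sect results}
Fix a normal Gorenstein affine variety $X_0 = \Spec R_0$ with
\[ \codim_{X_0} \Sing(X_0) \geq 3, \]
and crepant resolutions $\phi_0 : Y_0 \to X_0$ and $\phi'_0 : Y'_0 \to X_0$.
Let $d$ be a maximal ideal of a ring $D$, and let
\begin{equation} \label{diagram}
Y \xrightarrow{\ \phi\ } X = \Spec R \xleftarrow{\ \phi'\ } Y'
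\end{equation}
be projective morphisms of flat $D$-schemes whose fibers over $d$ are $\phi_0$ and $\phi'_0$.
A triple $\tau$ over $X$ restricts to a triple $\tau|_{X_0}$ over $X_0$ (Lemma \ref{lem fiber}).
The equivalence determined by $\tau$ is then called a \textit{lift} of the one determined by $\tau|_{X_0}$.
Fix a triple $\tau_0 = (T_0,T'_0,\alpha_0)$ over $X_0$, and let $\Phi_0$ be its equivalence.

\vspace{3mm}
\noindent
\textbf{$\bullet$ Infinitesimal or complete deformation.}

\begin{thm} \label{thm complete}
Assume that $R$ is $d$-adically complete, as is the case when $D$ is local Artinian.
Then there is a triple $\tau = (T,T',\alpha)$ over $X$ with $\tau|_{X_0} \simeq \tau_0$.
It can be chosen to be good if $\tau_0$ is good, and strict if $\tau_0$ is strict.
When both hold, we have $\phi_*T \simeq \phi'_*T'$.
\end{thm}

\noindent
\textbf{$\bullet$ $\Gm$-equivariant deformation.}
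A $\Gm$-action on $X$ is called \textit{good} if the corresponding grading has the form $R = \bigoplus_{i \geq 0} R^i$ with $R^0 = \CC$.

\begin{thm} \label{thm equivariant}
Assume that $X$, $Y$ and $Y'$ are $\Gm$-varieties, that $\phi$ and $\phi'$ are equivariant, and that the action on $X$ is good, with fixed point $x \in X_0$.
Then there is a triple $\tau = (T,T',\alpha)$ over $X$ with the following properties.
\begin{enumerate}
\item[(1)] $\tau|_{X_0} \simeq \tau_0$ over a Zariski neighborhood of $x$ in $X_0$.
The triple $\tau$ is good if $\tau_0$ is good, and strict if $\tau_0$ is strict.
When both hold, $\phi_*T \simeq \phi'_*T'$.
\item[(2)] If $X_0$ is $\Gm$-stable, then $\tau|_{X_0}$ determines $\Phi_0$. Thus $\Phi_0$ lifts.
\item[(3)] If $X_0$ is $\Gm$-stable and $T_0$, $T'_0$ admit equivariant structures, then $\tau|_{X_0} \simeq \tau_0$.
\end{enumerate}
\end{thm}

Restricting $\tau$ to the other fibers recovers \cite[Corollary 1.5]{Hara17}.

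\begin{cor}
In Theorem \ref{thm equivariant}, the fibers of $Y$ and $Y'$ over any closed point of $\Spec D$ are related by a tilting-type equivalence, which is good if $\tau_0$ is.
\end{cor}

\begin{rem} \rm
For $\tau_0$ good and strict, these theorems are the two cases of \cite[Theorem 1.4]{Hara17}.
Theorem \ref{thm complete} also contains the infinitesimal lifting statement \cite[Theorem 1.3]{Hara17}, whose hypothesis on the exceptional loci implies ours on $\Sing(X_0)$.
Our formulation differs from the original one in two places.

First, only $D$ is explicitly required to be complete in \cite{Hara17}.
The proof there applies Grothendieck's existence theorem over $R$, and the statement is false if the completeness of $R$ is dropped (Example \ref{eg complete}).

Second, $X_0$ is not required to be $\Gm$-stable in \cite{Hara17}.
The proof there compares $T$ with $T_0$ only after completing at $x$, so what it establishes is contained in (1).
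A global lift need not exist in that generality (Example \ref{eg stable}).
Parts (2) and (3) supply it when $X_0$ is stable.
In (2) it is the equivalence that lifts; we do not claim that a non-equivariant $T_0$ itself extends to $Y$.
\end{rem}

\noindent
\textbf{$\bullet$ The method and earlier work.}
Hara lifts the two bundles by results of Karmazyn \cite{Kar15} and compares their direct images.
For this he shows, using a criterion of Dao \cite{Dao10}, that $\phi_{0*}T_0$ is a rigid module, and he then deforms this module.
In the equivariant case he invokes an algebraization theorem of Kaledin \cite{Kal08}, and reopens its proof in order to match the equivariant structures on the two sides.

We stay with vector bundles on $U$.
A single vanishing, $\Ext^1_{U \cap X_0}(T_0,T_0) = 0$, lifts the isomorphism between the two bundles, and all assertions about algebras and direct images follow from it.
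In the equivariant case the structures need not be matched, since equivariant bundles with isomorphic completions are isomorphic as bundles.
Kaledin's theorem is replaced by a short construction: after a twist, the required bundle is the pull-back of a graded module, modulo torsion.

Several of these ideas have been used before.
Hara argues on $U$ in the infinitesimal case, for exceptional loci of codimension at least three \cite[Proposition 4.7]{Hara17}.
Losev \cite[Section 2.7]{Los21} derives a similar vanishing from the Cohen--Macaulay property in order to compare deformed endomorphism algebras of symplectic resolutions; this is the closest precedent for Section \ref{sect complete} that we know.
Lemma \ref{lem Lefschetz} is a case of Grothendieck's Lefschetz condition \cite[Expos\'e X]{SGA2}.
That rigid bundles are equivariant goes back to Kaledin and to Vologodsky's appendix in \cite{BFG06}.
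The eigenspace argument in Lemma \ref{lem existence} is that of Keller, Murfet and Van den Bergh \cite{KMV11}, and Lemma \ref{lem uniqueness} adapts a result of Auslander and Reiten on graded modules \cite{AR89}.
We prove everything that we need from these sources.

\subsection{Plan of the article}
Section \ref{sect prelim} contains a generation criterion and the vanishing just mentioned.
Section \ref{sect triple} describes a triple by three vector bundles.
Theorems \ref{thm complete} and \ref{thm equivariant} are proved in Sections \ref{sect complete} and \ref{sect equivariant}.
Section \ref{sect example} gives an application and the two counter-examples.

\subsection{Notations}
Schemes and commutative rings are Noetherian and defined over $\CC$, and varieties are integral.
\begin{enumerate}
\item[$\bullet$] $\Db(Y)$, $\Dm(Y)$ : the bounded and bounded above derived categories of coherent sheaves.
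\item[$\bullet$] $U_0 := U \cap X_0$. We view $U$ as an open subset of each of $X$, $Y$ and $Y'$.
\item[$\bullet$] $\End_U(E) := \End_U(E|_U)$, and similarly for $\Ext$.
\end{enumerate}
Statements about $Y$ apply equally to $Y'$.

\section{Preliminaries} \label{sect prelim}

\subsection{Tilting bundles}
In this subsection $Y$ is any projective scheme over $\Spec R$, and $E$ is a partial tilting bundle on $Y$.
Put $\Lambda := \End_Y(E)$.

\begin{lem} \label{lem generation}
Let $A$ be an ample line bundle on $Y$. For $k \in \ZZ$, let $C_k \in \Dm(Y)$ be the cone of the evaluation map
\[ \RHom_Y(E,A^k) \Lotimes_{\Lambda} E \to A^k. \]
Then $\RHom_Y(E,C_k) = 0$, and $E$ is tilting if and only if all $C_k$ vanish.
\end{lem}

\begin{proof}
Resolve $\RHom_Y(E,A^k)$ by finite free $\Lambda$-modules.
As $\RHom_Y(E,E) = \Lambda$, the functor $\RHom_Y(E,-)$ takes the evaluation map to an isomorphism.
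This gives the first assertion and the ``only if'' part.
Suppose that all $C_k$ vanish and that $\RHom_Y(E,F) = 0$.
By adjunction $\RHom_Y(A^k,F) = 0$ for all $k$.
Hence $F = 0$, because the powers of an ample line bundle generate the derived category of quasi-coherent sheaves \cite[Example 1.10]{Nee96}.
\end{proof}

The complexes $C_k$ commute with flat extensions of $R$, so such extensions preserve tilting bundles.

\begin{lem} \label{lem fiber}
Let $Y$ be flat over $D$, and let $i : Y_t \to Y$ be the fiber over a maximal ideal $t \subset D$.
For $F \in \Dm(Y)$ we have
\begin{equation} \label{base change}
\RHom_{Y_t}(i^*E, \mathrm{L}i^*F) \simeq \RHom_Y(E,F) \Lotimes_D D/t.
\end{equation}
The bundle $i^*E$ is partial tilting with endomorphism algebra $\Lambda/t\Lambda$, and it is tilting if $E$ is.
\end{lem}

\begin{proof}
Flatness gives $i_*\mathrm{L}i^*F \simeq F \Lotimes_D D/t$, so \eqref{base change} is the projection formula.
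For $F = E$ the left side lies in degrees $\geq 0$ and the right side in degrees $\leq 0$, so both equal $\Lambda/t\Lambda$.
The last assertion follows from $\RHom_{Y_t}(i^*E,-) \simeq \RHom_Y(E,i_*(-))$.
\end{proof}

\subsection{The common open subset}
We return to the setting of Section \ref{sect results}.

\begin{lem} \label{lem key}
The set $U_0$ is the smooth locus of $X_0$. Every partial tilting bundle $E_0$ on $Y_0$ satisfies
\begin{equation} \label{star} \tag{$*$}
\Gamma(U_0,\stsh) = R_0, \qquad \End_{U_0}(E_0) = \End_{Y_0}(E_0), \qquad \Ext^1_{U_0}(E_0,E_0) = 0.
\end{equation}
\end{lem}

\begin{proof}
Clearly $U_0$ is smooth.
Near a smooth point $z \in X_0$, the crepant resolution $\phi_0$ is \'etale, hence an isomorphism.
So $\phi$ is finite near $z$, and $\stsh_X \to \phi_*\stsh_Y$ is there a map to a finite $D$-flat module which is bijective modulo $d$.
By Nakayama's lemma it is bijective near $z$.
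The same holds for $\phi'$, so $z \in U_0$.

The first equality in \eqref{star} holds by normality.
Put $G := \EEnd(E_0)$ and $\Lambda := \RGamma(Y_0,G) = \End_{Y_0}(E_0)$.
Crepancy gives $\phi_0^!\stsh_{X_0} \simeq \stsh_{Y_0}$, and $G$ is self-dual.
Thus Grothendieck duality gives
\[ \RHom_{R_0}(\Lambda,R_0) \simeq \RGamma(Y_0,G^{\vee}) \simeq \Lambda. \]
As $R_0$ is Gorenstein, $\Lambda$ is a maximal Cohen--Macaulay module.
Its depth along $Z := \Sing(X_0)$ is therefore at least three, that is, $H^i_Z(\Lambda) = 0$ for $i \leq 2$.
Since $X_0$ is affine, this means that $\Gamma(U_0,G) = \Lambda$ and $H^1(U_0,G) = 0$.
\end{proof}

\section{Tilting-type equivalence} \label{sect triple}

The following description frees us from keeping track of algebra isomorphisms.

\begin{lem} \label{lem triple}
Let $T$ and $T'$ be tilting bundles on $Y$ and $Y'$ with $\End_Y(T) = \End_U(T)$ and $\End_{Y'}(T') = \End_U(T')$.
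\begin{enumerate}
\item[(1)] Let $L$ be a line bundle on $Y'$ and $\iota : T|_U \to (T' \otimes L)|_U$ an isomorphism.
Conjugation by $\iota$ defines a triple whose isomorphism class does not depend on $\iota$.
We denote it by $[T,T',L]$.
\item[(2)] If $T$ and $T'$ have the structure sheaves as summands and $T|_U \simeq T'|_U$, then $\phi_*T \simeq \phi'_*T'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Conjugation identifies $\End_U(T)$ with $\End_U(T' \otimes L) = \End_U(T')$.
Two choices of $\iota$ differ by an automorphism of $T|_U$, and this extends to an automorphism of $T$.

(2) Here $T$ is a summand of $\EEnd(T)$, so $\Gamma(Y,T) = \Gamma(U,T)$. Likewise $\Gamma(Y',T') = \Gamma(U,T')$.
\end{proof}

By Lemma \ref{lem key}, the construction applies to all tilting bundles on $Y_0$ and $Y'_0$.
Restricting $\iota$ to $U_0$ shows that
\begin{equation} \label{restriction}
[T,T',L]|_{X_0} \simeq [T|_{Y_0}, T'|_{Y'_0}, L|_{Y'_0}].
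\end{equation}

\begin{lem} \label{lem Skolem}
We have $\tau_0 \simeq [T_0,T'_0,L_0]$ for some line bundle $L_0$ on $Y'_0$.
Moreover, all line bundles on $Y_0$ and $Y'_0$ are partial tilting.
\end{lem}

\begin{proof}
Being $R_0$-linear, $\alpha_0$ localizes to an isomorphism $\EEnd(T_0|_{U_0}) \simeq \EEnd(T'_0|_{U_0})$ of $\stsh_{U_0}$-algebras.
By the Skolem--Noether theorem, it is conjugation by an isomorphism $T_0|_{U_0} \simeq T'_0|_{U_0} \otimes L_0$ for some line bundle $L_0$ on $U_0$.
This line bundle extends to the smooth variety $Y'_0$.
For the second assertion, the trace splits $\stsh_{Y_0}$ off $\EEnd(T_0)$, so $H^{>0}(Y_0,\stsh) = 0$. The same applies to $Y'_0$.
\end{proof}

We fix such an $L_0$.
If $\alpha_0$ is induced by an isomorphism $T_0|_{U_0} \simeq T'_0|_{U_0}$, as in the proofs of \cite{Hara17}, then $L_0$ and its lifts below may be taken to be trivial.

\section{Deformation over a complete ring} \label{sect complete}

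In this section $R$ is $d$-adically complete.
Theorem \ref{thm complete} will follow at once from the next proposition.
Its proof uses nothing about the central fiber except \eqref{star}.
So in the proposition $X_0$ need not be a variety, and $U$ may be any open subset over which $\phi$ is an isomorphism.

\begin{prop} \label{prop lift}
Let $E_0$ be a partial tilting bundle on $Y_0$ that satisfies \eqref{star}.
Then there is a vector bundle $E$ on $Y$ with $E|_{Y_0} \simeq E_0$, and every such $E$ has the following properties.
\begin{enumerate}
\item[(1)] $E$ is partial tilting and $\End_Y(E) = \End_U(E)$.
\item[(2)] If $E_0$ is tilting, then so is $E$.
\item[(3)] If $F$ is a vector bundle on $U$ with $F|_{U_0} \simeq E_0|_{U_0}$, then $F \simeq E|_U$.
\end{enumerate}
\end{prop}

\subsection{Preliminaries}
A subscript $n$ denotes reduction modulo $d^{n+1}$.
For a vector bundle $F$ on $X$, $Y$ or $U$, flatness gives exact sequences
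\begin{equation} \label{devissage}
0 \to F_0^{\oplus r_n} \to F_n \to F_{n-1} \to 0, \qquad r_n := \dim_{D/d} d^n/d^{n+1}.
\end{equation}
Every closed point of $Y$ lies on $Y_0$, since $\phi$ is proper and $dR$ lies in the Jacobson radical of $R$.
We use two theorems of Grothendieck \cite[5.1.4 and 4.1.5]{EGA3}.
By the existence theorem, a compatible system of vector bundles on the $Y_n$ comes from a vector bundle on $Y$.
By the theorem on formal functions, $H^i(Y,F) = \varprojlim H^i(Y_n,F_n)$ for a vector bundle $F$ on $Y$.
The latter has the following counterpart on $U$.

\begin{lem} \label{lem Lefschetz}
If $\Gamma(U_0,\stsh) = R_0$, then $\Gamma(U,F) = \varprojlim \Gamma(U_n,F_n)$ for every vector bundle $F$ on $U$.
\end{lem}

\begin{proof}
By \eqref{devissage}, the snake lemma and induction, $\Gamma(U_n,\stsh) = R_n$.
Let $N$ be any finite $R$-module extending $F^{\vee}$.
By adjunction $\Hom_R(N,R_n) = \Gamma(U_n,F_n)$.
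Since $R = \varprojlim R_n$, the composite
\[ \Hom_R(N,R) \to \Gamma(U,F) \to \varprojlim \Gamma(U_n,F_n) \]
is bijective.
It remains to see that each $s \in \Gamma(U,F)$ lies in the image of the first map for some choice of $N$.
If $J$ is an ideal defining $X \setminus U$, then $s : F^{\vee} \to \stsh_U$ extends to a map $J^kN \to R$ for $k \gg 0$ \cite[Tag 01YB]{Sta}.
So $J^kN$ is such a choice.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Proposition \ref{prop lift}]
The obstruction to extending a lift of $E_0$ from $Y_{n-1}$ to $Y_n$ lies in $\Ext^2_{Y_0}(E_0,E_0)^{\oplus r_n} = 0$ \cite[Theorem 8.5.3]{Ill05}.
The existence theorem now gives $E$.

(1) Put $G := \EEnd(E)$.
By \eqref{star}, \eqref{devissage} and induction, $H^{>0}(Y_n,G_n) = 0$ and $\Gamma(Y_n,G_n) = \Gamma(U_n,G_n)$.
Pass to the limit, using formal functions on $Y$ and Lemma \ref{lem Lefschetz} on $U$.

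(2) Let $C_k$ be as in Lemma \ref{lem generation}.
By \eqref{base change}, its derived restriction to $Y_0$ is killed by $\RHom_{Y_0}(E_0,-)$, and hence is zero.
If $C_k \neq 0$, its top cohomology sheaf is then a non-zero coherent sheaf whose support misses $Y_0$.
This is impossible, since $Y_0$ contains all closed points.

(3) Apply \eqref{devissage} to $E^{\vee}|_U \otimes F$.
Since $\Ext^1_{U_0}(E_0,E_0) = 0$, an isomorphism $\iota_0 : E_0|_{U_0} \to F_0$ lifts to a compatible system of maps $\iota_n : E_n|_{U_n} \to F_n$.
These are isomorphisms, because they are so modulo a nilpotent ideal.
By Lemma \ref{lem Lefschetz}, the systems $(\iota_n)$ and $(\iota_n^{-1})$ come from mutually inverse maps on $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm complete}]
By Lemmas \ref{lem key} and \ref{lem Skolem}, the proposition applies to $T_0$, $T'_0$ and $L_0$.
Let $T$, $T'$ and $L$ be lifts.
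If $\tau_0$ is good, write $T_0 = \stsh \oplus E_0$ and take $T = \stsh \oplus E$, and likewise for $T'$.
By (1) and (2), the bundles $T$ and $T'$ satisfy the hypotheses of Lemma \ref{lem triple}.
By (3) we have $T|_U \simeq (T' \otimes L)|_U$, and also $T|_U \simeq T'|_U$ if $\tau_0$ is strict.
The triple $\tau := [T,T',L]$ has the required properties, by \eqref{restriction} and Lemma \ref{lem triple} (2).
\end{proof}

\section{Deformation with an action of $\Gm$} \label{sect equivariant}

We work under the assumptions of Theorem \ref{thm equivariant}.
Note that $U$ is $\Gm$-stable and non-empty.

\subsection{Equivariant bundles and completion}
Let $\mm = \bigoplus_{i>0} R^i$ be the ideal of $x$, and let $\wh{R} = \prod_i R^i$ be the $\mm$-adic completion.
A hat denotes base change along the flat map $R \to \wh{R}$.
Every proper homogeneous ideal of $R$ lies in $\mm$, and $\phi$ is proper.
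This gives the following contraction principle.
\begin{enumerate}
\item[(C)] A graded $R$-module $M$ with $\wh{M} = 0$ is zero.
A $\Gm$-stable closed subset of $Y$ that misses $\phi^{-1}(x)$ is empty.
\end{enumerate}

Let $\xi$ be the vector field generating the action.
It acts on $R^i$ as multiplication by $i$, so it extends to $\wh{R}$, and then to $\wh{Y}$ by the Leibniz rule.
A \textit{$\xi$-connection} on a vector bundle $\EE$ is a $\CC$-linear map of sheaves $\nabla : \EE \to \EE$ such that
\[ \nabla(fs) = \xi(f)s + f\nabla(s) \]
for all local functions $f$ and sections $s$.
Such maps exist locally, and two of them differ by a section of $\EEnd(\EE)$.
Hence one exists globally if $\Ext^1(\EE,\EE) = 0$.

\begin{lem} \label{lem existence}
Assume that $H^1(\wh{Y},\stsh) = 0$.
If $\EE$ is a vector bundle on $\wh{Y}$ with $\Ext^1(\EE,\EE) = 0$, then $\EE \simeq \wh{E}$ for an equivariant vector bundle $E$ on $Y$.
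\end{lem}

\begin{proof}
For a sufficiently ample line bundle $\mathcal{A}$, both $\mathcal{A}$ and $\EE \otimes \mathcal{A}$ are globally generated and satisfy the hypothesis.
As $\EE = (\EE \otimes \mathcal{A}) \otimes \mathcal{A}^{\vee}$, we may assume that $\EE$ is globally generated.

A $\xi$-connection on $\EE$ acts on the finite $\wh{R}$-module $N := \Gamma(\wh{Y},\EE)$ and preserves each $\mm^nN$.
Decompose the finite-dimensional spaces $N/\mm^nN$ into generalized eigenspaces and pass to the limit.
We obtain
\[ N = \prod_{\lambda \in \CC} N^{\lambda}, \qquad R^i N^{\lambda} \subset N^{\lambda+i}. \]
By Nakayama's lemma, $N$ is generated by finitely many elements $s_a \in N^{\lambda_a}$.
Taking components, we see that they generate $M := \bigoplus_{\lambda} N^{\lambda}$ over $R$.
Place $N^{\lambda}$ in degree $\lfloor \operatorname{Re}\lambda \rfloor$.
Then $M$ is a finite graded $R$-module, and $\wh{M} = N$.

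Let $E$ be the quotient of $\phi^*M$ by the subsheaf of sections supported outside $U$.
It is equivariant, and its formation commutes with flat base change.
The map $\wh{\phi}^*N \to \EE$ is surjective, and it is bijective over $\wh{U}$.
Since $Y$ is integral, $\stsh_Y$ has no non-zero sections supported outside $U$.
By flatness, $\stsh_{\wh{Y}}$ and hence $\EE$ have none supported outside $\wh{U}$.
Therefore $\wh{E} \simeq \EE$.
In particular $E$ is locally free along $\phi^{-1}(x)$, and so everywhere by (C).
\end{proof}

\begin{lem} \label{lem uniqueness}
Let $W \to X$ be an equivariant morphism of $\Gm$-varieties.
Let $E$ and $F$ be equivariant vector bundles on $W$, with $\End_W(E)$ finite over $R$.
If $\wh{E} \simeq \wh{F}$, then $E \simeq F$ as vector bundles.
\end{lem}

\begin{proof}
We use induction on the rank, the case of rank zero being trivial.
Write $E = P \oplus Q$ equivariantly, with $P$ equivariantly indecomposable.
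The degree zero part of $\End_W(P)$ is a finite-dimensional algebra without non-trivial idempotents, so it is local.
By assumption there are
\[ f \in \Hom_W(P,F) \otimes_R \wh{R} \quad \text{and} \quad g \in \Hom_W(F,P) \otimes_R \wh{R} \]
with $gf = \id$.
Their homogeneous components $f^i$ and $g^i$ are maps on $W$, and vanish for $i \ll 0$.
In degree zero we get a finite sum $\sum_i g^{-i}f^i = \id_P$, so some $g^{-i}f^i$ is invertible.
Thus $F \simeq P \oplus Q'$, where $Q' := \Ker g^{-i}$ is equivariant.
Since $\End(\wh{E})$ is finite over a complete local ring, the Krull--Schmidt theorem applies to $\wh{E}$ and gives $\wh{Q} \simeq \wh{Q}'$.
By induction $Q \simeq Q'$.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm equivariant} (1)]
The ring $\wh{R}$ is flat over $D$, and it is $d$-adically complete because $dR \subset \mm$.
Condition \eqref{star} and the tilting property survive flat base change.
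So Proposition \ref{prop lift} applies over $\wh{R}$, with the open subset $\wh{U}$.
Applied to the structure sheaves, it gives the hypothesis of Lemma \ref{lem existence} for $\wh{Y}$ and $\wh{Y}'$.
The proposition and that lemma then give equivariant bundles $T$, $T'$ and $L$ such that $\wh{T}$, $\wh{T}'$ and $\wh{L}$ lift $\wh{T}_0$, $\wh{T}'_0$ and $\wh{L}_0$.
In the good case we split off the trivial summands first, as before.

The equalities $\Ext^{>0}_Y(T,T) = 0$ and $\End_Y(T) = \End_U(T)$ concern graded modules and hold after base change to $\wh{R}$. So they hold by (C).
To see that $T$ is tilting, use Lemma \ref{lem existence} to find an equivariant line bundle $A$ with $\wh{A}$ ample.
Ampleness on a fiber spreads to a neighborhood in the base \cite[4.7.1]{EGA3}, and the translates of a neighborhood of $x$ cover $X$. Hence $A$ is ample.
Form the complexes $C_k$ of Lemma \ref{lem generation} for $T$ and $A$.
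Their cohomology sheaves have $\Gm$-stable supports, and $\wh{C}_k = 0$ because $\wh{T}$ is tilting.
So $C_k = 0$ by (C), and $T$ is tilting.
The same arguments apply to $T'$.

Proposition \ref{prop lift} (3) and Lemma \ref{lem uniqueness}, with $W = U$, give $T|_U \simeq (T' \otimes L)|_U$.
They also give $T|_U \simeq T'|_U$ if $\tau_0$ is strict.
Put $\tau := [T,T',L]$.
The assertion on direct images is Lemma \ref{lem triple} (2).

Let a bar denote restriction to the central fiber, so that $\tau|_{X_0} \simeq [\ol{T},\ol{T}{}',\ol{L}]$.
The completion of $\Hom_{Y_0}(\ol{T},T_0)$ contains an isomorphism.
Any map $\ol{T} \to T_0$ congruent to it modulo $\mm$ is invertible on $\phi_0^{-1}(x)$, and hence over a neighborhood of $x$.
The same holds for $T'$ and $L$.
So $\tau|_{X_0} \simeq [T_0,T'_0,L_0] \simeq \tau_0$ over an affine neighborhood of $x$.
\end{proof}

\subsection{The case of a stable central fiber}

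\begin{proof}[Proof of Theorem \ref{thm equivariant} (2) and (3)]
Every line bundle on a normal $\Gm$-variety admits an equivariant structure \cite[Section 2.4]{KKLV89}.
So Lemma \ref{lem uniqueness}, with $W = Y'_0$, gives $\ol{L} \simeq L_0$.
If $T_0$ and $T'_0$ are equivariant, the same lemma gives $\ol{T} \simeq T_0$ and $\ol{T}{}' \simeq T'_0$. This proves (3).

In general, let $I \subset R_0$ be the ideal of those $r$ for which $r \cdot \id_{T_0}$ is a finite sum of composites $T_0 \to \ol{T} \to T_0$.
By (1) it is not contained in $\mm R_0$.
Choose $\xi$-connections on the tilting bundles $T_0$ and $\ol{T}$.
The operation $f \mapsto \nabla \circ f - f \circ \nabla$ on maps between these bundles is a derivation for composition, and it sends $r \cdot \id$ to $\xi(r) \cdot \id$.
Hence $\xi(I) \subset I$. So $I$ is homogeneous, and therefore $I = R_0$.
Thus $T_0$ is a summand of a finite sum of copies of $\ol{T}$.
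The same argument applies with the two bundles exchanged, and also on $Y'_0$.

Consequently $[T_0 \oplus \ol{T}, T'_0 \oplus \ol{T}{}', L_0]$ is a triple; we define it by the direct sum of the two isomorphisms on $U_0$.
Let $B$ be its endomorphism algebra, and let $e \in B$ be the projection to either summand.
We have just shown that $BeB = B$.
By Morita theory,
\[ N \Lotimes_B S \simeq Ne \Lotimes_{eBe} eS \]
for $N = \RHom_{Y_0}(T_0 \oplus \ol{T},-)$ and $S = T'_0 \oplus \ol{T}{}'$.
For the two choices of $e$, the right side is $\Phi_0$ and the functor determined by $\tau|_{X_0}$. This proves (2).
\end{proof}

\section{Examples} \label{sect example}

\subsection{Stratified Atiyah flops}
Let $2r < N$.
By \cite[Theorem 7.1]{Hara17}, which rests on \cite{Kal08}, the stratified Mukai flop on $\Gr(r,N)$ has a strict triple.
As checked in \cite[Section 7.1]{Hara17}, the singular locus has codimension $2(N-2r+1) \geq 4$, and the stratified Atiyah flop is a deformation of the kind considered in Theorem \ref{thm equivariant}.
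Since that theorem does not require goodness of the triple, the stratified Atiyah flop has a strict tilting-type equivalence whenever $2r < N$.
This includes the case $2r = N-1$ of \cite[Conjecture 7.4]{Hara17}.

\subsection{Two counter-examples}
In both examples $Y_0 = Y'_0 = X_0$ is smooth, so the hypothesis on the singular locus holds trivially.

\begin{eg} \label{eg complete} \rm
In Theorem \ref{thm complete}, it is not enough that $D$ be complete.
Let $D = \CC[[t]]$ and $X = Y' = \Spec D[u,v]$.
Let $Y$ be the blow-up of $X$ at the closed point $(tu-1,v)$, which does not lie on $X_0 = \mathbb{A}^2$.
All three schemes are regular and flat over $D$, and the triple $(\stsh,\stsh,\id)$ over $X_0$ is good and strict.
The Grothendieck group of $\Db(Y')$ is $\ZZ$, whereas that of $\Db(Y)$ surjects onto $\ZZ \oplus \Pic(Y) \simeq \ZZ^2$.
So the two categories are not equivalent.
\end{eg}

\begin{eg} \label{eg stable} \rm
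Without the stability of $X_0$, a global lift need not exist in Theorem \ref{thm equivariant}.
Let $X = Y = Y' = \mathbb{A}^2$ with the scaling action, mapped to $\Spec D = \mathbb{A}^1$ by $v^2 - u^3 + u$.
The fiber $X_0$ through the origin is an affine elliptic curve.
Choose $L_0 \in \Pic(X_0)$ of order two, and put $T_0 := \stsh \oplus L_0$.
The triple $(T_0,T_0,\id)$ is good and strict.
However, $T_0$ does not extend to a vector bundle on $\mathbb{A}^2$, since its determinant is non-trivial.

Even the functor may fail to lift.
As $T_0 \simeq T_0 \otimes L_0$, there is a good and strict triple $[T_0,T_0,L_0]$, and it determines $- \otimes L_0$.
On the other hand $\Pic(\mathbb{A}^2) = 0$, so by the proof of Lemma \ref{lem Skolem} every triple over $X$ determines the identity functor, as does its restriction to $X_0$.
\end{eg}

\end{document}
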